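\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[A direct approach to a discrete Fourier transform]
{A direct approach to the discrete Fourier transform of the affine Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short direct proof that the difference-reflection operators of van Diejen and Emsiz represent the double affine Hecke algebra of type $A_1$ at $q=1$, and we read off the Plancherel formula for the associated discrete Fourier transform from a single boundary term.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The discrete cosine transform diagonalizes the Laplacian on a segment of the integers with reflecting ends \cite{str}, and the reflections in these two ends generate the affine Weyl group of type $A_1$. When the group is replaced by its Hecke algebra, the cosines deform into one-dimensional Hall-Littlewood polynomials. This deformation was constructed by van Diejen and Emsiz \cite{DE1}. Their result has an algebraic part, an explicit representation of the double affine Hecke algebra at $q=1$ on functions over $\mathbb{Z}$ \cite[Thm.~3.1]{DE1}, and an analytic part, the diagonalization of the resulting Laplacian together with its Plancherel formula \cite[Thms.~7.1, 7.2]{DE1}.

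The difficulty lies in the algebraic part, because the operator representing the generator $X$ is nonlocal. In \cite{DE1} a direct check of its relations is set aside as too laborious. The proof there expands the products $T_wX^{\pm1}$ in the Hecke algebra, constructs a second representation by integral-reflection operators, builds an intertwining operator, shows by a triangularity argument that it is bijective, and then transports the relations. The extension to arbitrary rank \cite{DE2} also rests on a multiplication formula and an intertwining operator, and we know of no other proof. As for the analytic part, the norms are found in \cite{DE1,DE3} by summing geometric series and simplifying with the Bethe equation. Recently van Diejen \cite{D} obtained them in any number of variables by Poisson summation.

In this note we prove both parts in full from the defining formulas. Two observations replace all of the algebraic constructions just listed. First, once the values of a function at $n$ and $-n$ are combined into a vector, the relation between $T$ and $X$ reduces to three identities for $2\times2$ matrices. Second, the remaining relation $(XU)^2=1$ is evident at $M$ consecutive points, where $M$ is the length of the segment, and the set of points at which it holds is forced to be $M$-periodic.

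Section \ref{sec2} fixes the notation for the algebra and for the action of its Weyl group. The representation is established in Section \ref{sec3}. In Section \ref{sec4} we apply the Laplacian to a spherical function with arbitrary spectral parameter and find one boundary term, which yields the Plancherel formula in Section \ref{sec5}.

The operators and both theorems are due to van Diejen and Emsiz; our contribution is the proof, chiefly that of Section \ref{sec3}. Matrices of size two have been used before for double affine Hecke algebras of rank one, for instance by Koornwinder and Bouzeffour \cite{KB}. The idea of spreading information from one alcove by means of reflection operators goes back to the propagation operator for delta-potential models \cite{gut,EOS}. The argument of Section \ref{sec5} is the classical one behind the Christoffel-Darboux formula \cite[Sec.~3.2]{sze}. No result from these references is assumed below.

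\section{Double affine Hecke algebra}\label{sec2}

Fix $\tau\in(0,1)$, and abbreviate $t:=\tau^2$ and $\kappa:=\tau-\tau^{-1}$. The {\em double affine Hecke algebra} $\mathbb{H}$ of type $A_1$ at $q=1$ has invertible generators $T$, $U$, $X$ and defining relations (cf. \cite[Ch.~6]{mac})
\begin{equation}\label{relations}
(T-\tau)(T+\tau^{-1})=0,\qquad U^2=1,\qquad UXU=X^{-1}=T^{-1}XT^{-1}.
\end{equation}

Fix also a positive integer $M$. The reflections $sn:=-n$ and $un:=M-n$ act on $\mathbb{Z}$, and hence on the space $\mathcal{C}(\mathbb{Z})$ of all complex functions $n\mapsto f_n$. Let $W_S$ be the group generated by $s$ and $usu$, with word length $\ell$. It permutes the {\em alcoves}
\[
A_j:=\{jM,jM+1,\ldots,(j+1)M\}\qquad(j\in\mathbb{Z})
\]
simply transitively, and the element that carries $\Lambda_M:=A_0$ to $A_j$ has length $|j|$. The orbit $W_Sn$ meets $A_j$ in exactly one point, which we denote by $n^{(j)}$. Since $sA_j=A_{-j-1}$ and $uA_j=A_{-j}$, and since $u$ normalizes $W_S$,
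\begin{equation}\label{orbit}
n^{(-j-1)}=-n^{(j)},\qquad (un)^{(j)}=u\bigl(n^{(-j)}\bigr).
\end{equation}
Let $w_n$ be the shortest element of $W_S$ that maps $n$ to $n_+:=n^{(0)}$. Its length is
\[
\ell_n:=\ell(w_n)=\min\{|j| \mid n\in A_j\}.
\]
The sign $\eta(w):=\ell(ws)-\ell(w)$ satisfies $\eta(w_n)=-1$ precisely when $n<0$.

\section{Difference-reflection representation}\label{sec3}

The operators of \cite[Sec.~3.1]{DE1} act on $f\in\mathcal{C}(\mathbb{Z})$ by
\begin{subequations}
\begin{align}
(\hat{T}f)_n&:=\begin{cases}\tau f_{-n}&\text{if } n\geq0,\\ \tau^{-1}f_{-n}+\kappa f_n&\text{if } n<0,\end{cases}\label{Tdef}\\
(\hat{X}f)_n&:=\tau^{(\ell_{n-1}-\ell_n)(1+\eta(w_{un}))}f_{n-1}+(Nf)_n,\label{Xdef}
\end{align}
where the nonlocal term is
\begin{equation}\label{Ndef}
(Nf)_n:=\sign(n)\sum_{v\in W_S,\ \ell(v)<\ell_n}b_{\ell_n-\ell(v)}\,f_{v(n-\sign(n))_+},
\end{equation}
with $\sign(0):=0$ and
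\begin{equation}
b_k:=\frac{1-t}{1+t}\bigl(t^{-k}-(-1)^k\bigr).
\end{equation}
\end{subequations}
(In {\em loc. cit.} $b_k$ appears as $\tau^{-k}a(k)$, and the range of summation as $v<w_n$.) All we need to know about these coefficients is that
\begin{equation}\label{rec}
b_0=0,\qquad \tau b_1=-\kappa,\qquad \tau b_{k+1}+\kappa b_k-\tau^{-1}b_{k-1}=0 .
\end{equation}
The recurrence holds because both $t^{-k}$ and $(-1)^k$ satisfy it.

\begin{theorem}\label{rep:thm}
There is a unique representation of $\mathbb{H}$ on $\mathcal{C}(\mathbb{Z})$ in which $T$, $U$ and $X$ act as $\hat{T}$, $u$ and $\hat{X}$, respectively.
\end{theorem}

We split the relations into two groups, writing $\check{X}:=u\hat{X}u$.

\begin{proposition}\label{fold:prp}
One has $(\hat{T}-\tau)(\hat{T}+\tau^{-1})=0$ and $\hat{T}\check{X}\hat{T}=\hat{X}$.
\end{proposition}

\begin{proposition}\label{inverse:prp}
One has $\hat{X}\check{X}=1$.
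\end{proposition}

Conjugating the last identity by $u$ gives $\check{X}\hat{X}=1$. So $\hat{X}$ is invertible with $\hat{X}^{-1}=u\hat{X}u=\hat{T}^{-1}\hat{X}\hat{T}^{-1}$, and the two propositions imply the theorem.

Before proving them, let us spell out the definition of $\hat{X}$. The coefficient of $f_{n-1}$ in Eq.~\eqref{Xdef} is $1$ for $n>M$ and $t^{\ell_{n-1}-\ell_n}$ for $n\leq M$. It thus equals $t$ if $n\in M\mathbb{Z}_{\leq0}$, and $1$ otherwise. Labeling $v$ by the alcove $v\Lambda_M=A_j$ turns Eq.~\eqref{Ndef} into
\begin{equation}\label{Nalc}
(Nf)_n=\sign(n)\sum_{|j|<\ell_n}b_{\ell_n-|j|}\,f_{(n-\sign(n))^{(j)}} .
\end{equation}
This vanishes for $n\in\Lambda_M$. For $n\notin\Lambda_M$ we have $\ell_{un}=\ell_n$ and $\sign(un)=-\sign(n)$, so Eq.~\eqref{orbit} shows that $uNu=-N$. Hence
\begin{equation}\label{XX}
(\hat{X}f)_n=\alpha_{M-n}f_{n-1}+(Nf)_n,\qquad
(\check{X}f)_n=\alpha_nf_{n+1}-(Nf)_n,
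\end{equation}
where $\alpha_n:=t$ if $n\in M\mathbb{Z}_{>0}$, and $\alpha_n:=1$ otherwise.

\subsection{Proof of Proposition \ref{fold:prp}}
For $n\geq0$ put $[f]_n:=\binom{f_n}{f_{-n}}$. Then Eq.~\eqref{Tdef} says that
\begin{equation}\label{Tfold}
[\hat{T}f]_n=\mathsf{T}[f]_n\quad\text{with}\quad
\mathsf{T}:=\begin{pmatrix}0&\tau\\ \tau^{-1}&\kappa\end{pmatrix}
\end{equation}
(also at $n=0$, since $\tau^{-1}+\kappa=\tau$). The characteristic polynomial of $\mathsf{T}$ has roots $\tau$ and $-\tau^{-1}$, which proves the quadratic relation.

The second relation holds at the origin, where
\[
(\hat{T}\check{X}\hat{T}f)_0=\tau(\hat{T}f)_1=tf_{-1}=(\hat{X}f)_0 .
\]
Now fix $n>0$, and set $p:=\ell_n$ and $x_j:=(n-1)^{(j)}$. As $pM<n\leq(p+1)M$, we have $x_p=n-1$ and $\ell_{-n}=p+1$. The points $n-1$ and $1-n$ have the same orbit, so Eq.~\eqref{Nalc} involves the same points $x_j$ at $n$ and at $-n$. Pairing $x_j$ with $x_{-j-1}=-x_j$ and using $b_0=0$, we get
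\begin{align*}
(Nf)_n&=\sum_{0\leq j<p}\bigl(b_{p-j}f_{x_j}+b_{p-j-1}f_{-x_j}\bigr),\\
(Nf)_{-n}&=-b_1f_{n-1}-\sum_{0\leq j<p}\bigl(b_{p-j+1}f_{x_j}+b_{p-j}f_{-x_j}\bigr).
\end{align*}
Since $\alpha_{M-n}=\alpha_{-n}=1$ and $\alpha_{M+n}=\alpha_n$, Eq.~\eqref{XX} becomes
\begin{align*}
[\hat{X}f]_n&=\alpha_n\begin{pmatrix}0&0\\0&1\end{pmatrix}[f]_{n+1}
+\begin{pmatrix}1&0\\-b_1&0\end{pmatrix}[f]_{n-1}
+\sum_{0\leq j<p}\mathsf{N}_{p-j}[f]_{x_j},\\
[\check{X}f]_n&=\alpha_n\begin{pmatrix}1&0\\0&0\end{pmatrix}[f]_{n+1}
+\begin{pmatrix}0&0\\b_1&1\end{pmatrix}[f]_{n-1}
-\sum_{0\leq j<p}\mathsf{N}_{p-j}[f]_{x_j},
\end{align*}
with
\[
\mathsf{N}_k:=\begin{pmatrix}b_k&b_{k-1}\\-b_{k+1}&-b_k\end{pmatrix}.
\]
All indices on the right-hand sides are nonnegative. By Eq.~\eqref{Tfold}, the relation $\hat{T}\check{X}\hat{T}=\hat{X}$ therefore follows term by term from
\[
\mathsf{T}\begin{pmatrix}1&0\\0&0\end{pmatrix}\mathsf{T}=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
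\mathsf{T}\begin{pmatrix}0&0\\b_1&1\end{pmatrix}\mathsf{T}=\begin{pmatrix}1&0\\-b_1&0\end{pmatrix},\qquad
\mathsf{T}\mathsf{N}_k\mathsf{T}=-\mathsf{N}_k .
\]
The first two identities are checked by multiplying out, with $\tau b_1=-\kappa$. The third is the recurrence in Eq.~\eqref{rec}, because $\mathsf{T}^{-1}=\mathsf{T}-\kappa$ gives
\[
\mathsf{T}\mathsf{N}_k+\mathsf{N}_k\mathsf{T}^{-1}
=-\bigl(\tau b_{k+1}+\kappa b_k-\tau^{-1}b_{k-1}\bigr)\begin{pmatrix}1&0\\0&1\end{pmatrix}. \qquad\square
\]

\subsection{Proof of Proposition \ref{inverse:prp}}
Put $Y:=\hat{T}u$ and $Z:=\hat{X}u$, so that $Z^2=\hat{X}\check{X}$. By Proposition \ref{fold:prp}, $Y$ is invertible and $YZY=Z$. Hence $YZ^2=ZY^{-1}Z=Z^2Y$, and the image $E$ of $Z^2-1$ satisfies $YE=E$. Let $S\subset\mathbb{Z}$ be the set of common zeros of the functions in $E$. We must show that $S=\mathbb{Z}$.

The nonlocal term vanishes on $\Lambda_M$, so for $1\leq n\leq M$ Eq.~\eqref{XX} gives
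\[
(\hat{X}\check{X}f)_n=(\check{X}f)_{n-1}=f_n .
\]
Thus $\{1,\ldots,M\}\subset S$. Moreover, $S$ is also the set of common zeros of the functions $Yg$ with $g\in E$, and
\[
(Yg)_n=\begin{cases}\tau g_{n+M}&\text{if } n\geq0,\\ \tau^{-1}g_{n+M}+\kappa g_{M-n}&\text{if } n<0.\end{cases}
\]
The first line shows that $n\in S\iff n+M\in S$ for $n\geq0$, whence $S$ contains all nonnegative integers. The term $g_{M-n}$ in the second line therefore vanishes, and the same equivalence holds for $n<0$. So $S$ is $M$-periodic, and $S=\mathbb{Z}$. \qed

\begin{remark}
The assumption $M>1$ of \cite{DE1} was not needed. Since each $b_k$ is a Laurent polynomial in $t$, the proof also applies to every $\tau\in\mathbb{C}\setminus\{0\}$.
\end{remark}

\section{The Laplacian and the spherical function}\label{sec4}

The nonlocal terms in Eq.~\eqref{XX} cancel in the {\em Laplacian} $L:=\hat{X}+\hat{X}^{-1}=\hat{X}+\check{X}$:
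\begin{equation}\label{LZ}
(Lf)_n=\alpha_nf_{n+1}+\alpha_{M-n}f_{n-1}\qquad(n\in\mathbb{Z}).
\end{equation}
This operator commutes with $u$, and it preserves even functions because $\alpha_{-n}=\alpha_{M-n}$ for $n\neq0$. It thus acts on the $W_S$-invariant functions, which we identify with their restrictions to $\Lambda_M$. There it reads
\begin{equation}\label{Lfin}
(Lf)_n=\begin{cases}(1+t)f_1&\text{if } n=0,\\ f_{n+1}+f_{n-1}&\text{if } 0<n<M,\\ (1+t)f_{M-1}&\text{if } n=M.\end{cases}
\end{equation}
Let $l^2(\Lambda_M,\Delta)$ be the space of functions on $\Lambda_M$ with inner product
\[
\langle f,g\rangle_\Delta:=\sum_{n\in\Lambda_M}f_n\bar{g}_n\Delta_n,\qquad
\Delta_n:=\begin{cases}(1+t)^{-1}&\text{if } n=0,M,\\ 1&\text{if } 0<n<M.\end{cases}
\]
Then $\langle Lf,g\rangle_\Delta=\sum_{0\leq n<M}(f_{n+1}\bar{g}_n+f_n\bar{g}_{n+1})$, so $L$ is self-adjoint.

On $\Lambda_M$, the {\em spherical function} of \cite[Sec.~6]{DE1} with spectral parameter $\xi\in(0,\pi)$ is the Hall-Littlewood polynomial
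\[
\Phi_\xi(n):=c(\xi)e^{in\xi}+c(-\xi)e^{-in\xi},\qquad c(\xi):=\frac{1-te^{-2i\xi}}{1-e^{-2i\xi}} .
\]
We pass to polar coordinates by writing
\begin{equation}\label{polar}
e^{i\xi}-te^{-i\xi}=\rho(\xi)e^{i\theta(\xi)/2},
\end{equation}
with $\rho>0$ and $\theta(\xi):=2\xi+2\operatorname{Arg}(1-te^{-2i\xi})$. Explicitly,
\[
\rho(\xi)^2=1+t^2-2t\cos2\xi,\qquad \theta'(\xi)=2(1-t^2)/\rho(\xi)^2>0 .
\]
Since $c(\xi)=\rho e^{i\theta/2}/(2i\sin\xi)$, it follows that
\begin{equation}\label{sine}
\Phi_\xi=2|c(\xi)|\,\psi_\xi\quad\text{with}\quad\psi_\xi(n):=\sin\bigl(n\xi+\tfrac12\theta(\xi)\bigr).
\end{equation}
The function $V(\xi):=M\xi+\theta(\xi)$ increases strictly from $0$ to $(M+2)\pi$ on $[0,\pi]$. The equations
\[
V(\xi_m)=(m+1)\pi\qquad(m\in\Lambda_M)
\]
therefore determine spectral points $0<\xi_0<\cdots<\xi_M<\pi$, which are those of \cite{DE1}.

\begin{proposition}\label{defect:prp}
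For any $\xi\in(0,\pi)$ and $n\in\Lambda_M$, the Laplacian \eqref{Lfin} satisfies
\[
2\cos(\xi)\psi_\xi(n)-(L\psi_\xi)(n)=\begin{cases}0&\text{if } n<M,\\ \rho(\xi)\sin V(\xi)&\text{if } n=M.\end{cases}
\]
\end{proposition}

\begin{proof}
The formula for $\psi_\xi$ makes sense on all of $\mathbb{Z}$, where $2\cos(\xi)\psi_\xi(n)=\psi_\xi(n+1)+\psi_\xi(n-1)$. So the left-hand side vanishes for $0<n<M$. By Eq.~\eqref{polar}, its values at $n=0$ and $n=M$ are
\begin{align*}
\psi_\xi(-1)-t\psi_\xi(1)&=\operatorname{Im}\bigl(e^{i\theta/2}\cdot\rho e^{-i\theta/2}\bigr)=0,\\
\psi_\xi(M+1)-t\psi_\xi(M-1)&=\operatorname{Im}\bigl(e^{i(M\xi+\theta/2)}\cdot\rho e^{i\theta/2}\bigr)=\rho\sin V.\qedhere
\end{align*}
\end{proof}

\section{Discrete Fourier transform}\label{sec5}

Let $l^2(\Lambda_M,\hat{\Delta})$ be the space of functions on $\Lambda_M$ with the dual weights
\[
\hat{\Delta}_m:=\frac{1}{2c(\xi_m)c(-\xi_m)V'(\xi_m)}
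=\frac{1-\cos2\xi_m}{M(1+t^2-2t\cos2\xi_m)+2(1-t^2)} .
\]

\begin{theorem}\label{plancherel:thm}
\begin{itemize}
\item[(i)] For each $m\in\Lambda_M$, one has $L\Phi_{\xi_m}=2\cos(\xi_m)\Phi_{\xi_m}$.
\item[(ii)] These eigenfunctions are an orthogonal basis of $l^2(\Lambda_M,\Delta)$, with
\[
\sum_{n=0}^M\Phi_{\xi_m}(n)\Phi_{\xi_{m'}}(n)\Delta_n=\delta_{m,m'}\hat{\Delta}_m^{-1}\qquad(m,m'\in\Lambda_M).
\]
\item[(iii)] The functions $m\mapsto\Phi_{\xi_m}(n)$ are an orthogonal basis of $l^2(\Lambda_M,\hat{\Delta})$, with
\[
\sum_{m=0}^M\Phi_{\xi_m}(n)\Phi_{\xi_m}(n')\hat{\Delta}_m=\delta_{n,n'}\Delta_n^{-1}\qquad(n,n'\in\Lambda_M).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{defect:prp} at $\xi=\xi_m$. The imaginary part of Eq.~\eqref{polar} shows that
\[
\psi_{\xi_m}(M)=\sin\bigl((m+1)\pi-\tfrac12\theta(\xi_m)\bigr)=(-1)^m\frac{(1+t)\sin\xi_m}{\rho(\xi_m)} .
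\]
We now pair the identity of Proposition \ref{defect:prp} with $\psi_{\xi_m}$. As $L$ is self-adjoint, this gives
\[
\langle\psi_\xi,\psi_{\xi_m}\rangle_\Delta
=(-1)^m\,\frac{\rho(\xi)\sin\xi_m}{\rho(\xi_m)}\cdot\frac{\sin V(\xi)}{2\cos\xi-2\cos\xi_m}
\qquad(\xi\neq\xi_m).
\]
The right-hand side vanishes at $\xi=\xi_{m'}$ for $m'\neq m$, and it tends to $\frac12V'(\xi_m)$ as $\xi\to\xi_m$. By Eq.~\eqref{sine} and $|c(\xi)|^2=c(\xi)c(-\xi)$, this is the formula in Part (ii). That formula says that the real square matrix $[\hat{\Delta}_m^{1/2}\Phi_{\xi_m}(n)\Delta_n^{1/2}]_{m,n\in\Lambda_M}$ has orthonormal rows. Its columns are then orthonormal too, and both rows and columns are bases, which completes Parts (ii) and (iii).
\end{proof}

Consequently, the {\em discrete Fourier transform} $f\mapsto\hat{f}$ and its inverse,
\[
\hat{f}_m:=\sum_{n=0}^Mf_n\Phi_{\xi_m}(n)\Delta_n,\qquad
f_n=\sum_{m=0}^M\hat{f}_m\Phi_{\xi_m}(n)\hat{\Delta}_m,
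\]
are unitary maps between $l^2(\Lambda_M,\Delta)$ and $l^2(\Lambda_M,\hat{\Delta})$, under which $L$ becomes multiplication by $2\cos\xi_m$.

\begin{remark}
The integral-reflection representation, which is the starting point of the proof in \cite{DE1}, can be recovered from Theorem \ref{rep:thm}. Put
\[
(\mathcal{K}f)_n:=(\hat{X}^{-n}f)_0,\qquad (Df)_n:=f_{n-1},
\]
so that $\mathcal{K}\hat{X}=D\mathcal{K}$. Since $(\hat{X}^{-1}f)_n=f_{n+1}$ for $0\leq n<M$, the functions $\mathcal{K}f$ and $f$ agree on $\Lambda_M$. Hence $(\mathcal{K}uf)_n=(\hat{X}^nf)_M=(\hat{X}^{n-M}f)_0$, that is, $\mathcal{K}u=u\mathcal{K}$. Iterating $X^{\mp1}T=TX^{\pm1}\mp\kappa X$ gives $X^{\mp n}T=TX^{\pm n}\mp\kappa\sum_{0\leq j<n}X^{n-2j}$ for $n\geq0$. Evaluated at the origin, this says that $\mathcal{K}\hat{T}=I\mathcal{K}$, where
\[
(If)_{\pm n}:=\tau f_{\mp n}\mp\kappa\sum_{0\leq j<n}f_{2j-n}\qquad(n\geq0)
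\]
is the integral-reflection operator of \cite[Sec.~3.2]{DE1}.

Finally, $\mathcal{K}$ is bijective. By Eq.~\eqref{LZ}, the numbers $(L^kf)_0$ and $(L^kf)_1$ contain $f_{-k}$ and $f_{k+1}$, respectively, with nonzero coefficients, and otherwise involve only $f_{1-k},\ldots,f_k$. For $k=0,1,2,\ldots$ they thus form a system of coordinates on $\mathcal{C}(\mathbb{Z})$. The same is true with $L_0:=D+D^{-1}$ in place of $L$, and $\mathcal{K}$ matches the two systems, because $(L_0^k\mathcal{K}f)_i=(L^kf)_i$ for $i=0,1$. So $I$, $u$, $D$ define a representation of $\mathbb{H}$ equivalent to that of Theorem \ref{rep:thm}.
\end{remark}

\begin{remark}
The reduction to $2\times2$ matrices uses the fact that the alcoves lie along a line. We make no claim about the higher-rank results of \cite{DE2,D}.
\end{remark}

\begin{thebibliography}{10}

\bibitem{D} J.F. van Diejen, \emph{Gaudin's determinantal norm formula and Hall--Littlewood polynomials}, preprint (2026), arXiv:2611.30987.

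\bibitem{DE1} J.F. van Diejen and E. Emsiz, \emph{A discrete Fourier transform associated with the affine Hecke algebra}, Adv. in Appl. Math. \textbf{49} (2012), arXiv:1209.3294.

\bibitem{DE2} J.F. van Diejen and E. Emsiz, \emph{Discrete harmonic analysis on a Weyl alcove}, J. Funct. Anal. \textbf{265} (2013), arXiv:1209.3296.

\bibitem{DE3} J.F. van Diejen and E. Emsiz, \emph{Discrete Fourier transform associated with generalized Schur polynomials}, Proc. Amer. Math. Soc. \textbf{146} (2018), arXiv:1902.08506.

\bibitem{EOS} E. Emsiz, E.M. Opdam, and J.V. Stokman, \emph{Periodic integrable systems with delta-potentials}, Comm. Math. Phys. \textbf{264} (2006), 191--225.

\bibitem{gut} E. Gutkin, \emph{Integrable systems with delta-potential}, Duke Math. J. \textbf{49} (1982), 1--21.

\bibitem{KB} T.H. Koornwinder and F. Bouzeffour, \emph{Nonsymmetric Askey-Wilson polynomials as vector-valued polynomials}, Appl. Anal. \textbf{90} (2011), 731--746.

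\bibitem{mac} I.G. Macdonald, \emph{Affine Hecke Algebras and Orthogonal Polynomials}, Cambridge University Press, Cambridge, 2003.

\bibitem{str} G. Strang, \emph{The discrete cosine transform}, SIAM Rev. \textbf{41} (1999), 135--147.

\bibitem{sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, Providence, RI, 1975.

\end{thebibliography}

\end{document}
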